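\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}

\title{Bounding the covering radius of completely regular codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B25, 05E30 (primary), 94B75 (secondary)}

\begin{document}

\begin{abstract}
Apart from repetition codes, only two completely regular codes with minimum distance at least $8$ are known. The classical nonexistence theorems concern codes whose covering radius exceeds their packing radius by at most one. We settle the opposite extreme for linear codes: for each prime power $q$ and each $\delta\geq 8$, the linear completely regular $q$-ary codes with minimum distance $\delta$ have bounded covering radius, whatever their length. This is false for $\delta=5$. The proof uses neither linearity nor automorphisms, and applies to every class of a completely regular partition, in particular to additive and $\Z_4$-linear codes. It follows that a distance-regular graph of large diameter with $c_2=2$, $c_3=3$ and $a_1=a_2=a_3=0$ has the intersection numbers of a hypercube up to any prescribed distance.
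\end{abstract}

\maketitle

\section{Introduction}

In \cite{neum}, Neumaier conjectured that the extended binary Golay code is the only completely regular code with more than two codewords and minimum distance $\delta\geq 8$. Borges, Rif\`a and Zinoviev \cite{half} found a second example, the even half of the binary Golay code. Whether there are others is the main open problem about these codes, which were introduced by Delsarte \cite{dels}; for surveys, see \cite{survey} and \cite[Ch.~11]{bcn}.

The problem has mostly been approached in two ways. The first assumes that the covering radius $\rho$ is as small as possible. Over a prime power alphabet, a code with more than two codewords and packing radius $e\geq4$ cannot be completely regular if $\rho=e$ \cite{tiet,zl} or $\rho=e+1$ \cite{vantil}. The second assumes symmetry. Binary linear completely transitive codes with more than two codewords have $\delta\leq 8$ \cite{brz}. Gillespie and Praeger \cite{gp} characterised the Nordstrom-Robinson codes as completely regular codes and showed them to be completely transitive, and Bailey and Hawtin \cite{bh} classified a large family of binary completely transitive codes with $\delta\geq5$. However, Gillespie and Praeger also showed that the other Preparata codes are not completely transitive, so complete regularity does not supply the group on which these arguments depend.

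Neither approach addresses codes with large covering radius and no given symmetry. Such codes cannot be dismissed, since for small $\delta$ the covering radius is unbounded. This happens for $\delta=3$ \cite{sole,lift}, and also for $\delta=5$: for each $\rho\geq2$, the graph of $\rho\times\rho$ Hermitian matrices over $\F_4$ \cite[Section 9.5]{bcn} is the coset graph of a binary linear completely regular code with length $(4^\rho-1)/3$, minimum distance $5$ and covering radius $\rho$. In this paper we prove that there is no such family for any $\delta\geq8$. We work with \emph{completely regular partitions} (see Definition \ref{def:cr}), of which the cosets of a linear completely regular code are the basic example.

\begin{theorem}\label{main}
Let $q$ be a prime power and $\delta\geq 8$. There is a constant $R(q,\delta)$, independent of $m$, such that every code with minimum distance $\delta$ that is a class of a completely regular partition of $H(m,q)$ has covering radius at most $R(q,\delta)$.
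\end{theorem}

\begin{corollary}\label{cor:lin}
A $q$-ary completely regular code with minimum distance $\delta\geq8$ that is linear, additive or $\Z_4$-linear has covering radius at most $R(q,\delta)$.
\end{corollary}

The theorem can also be read as a statement about distance-regular graphs. Those with $c_2=2$, $c_3=3$ and $a_1=a_2=0$ are covered by hypercubes, and have been classified under further conditions on the intersection numbers \cite{brouwer} or on the local action of the automorphism group \cite{bdfp}. General results on the diameter, such as Ivanov's bound \cite{ivanov} and the proof of the Bannai--Ito conjecture \cite{bdkm}, depend on the valency; see \cite{dkt}. The next result does not.

\begin{theorem}\label{main2}
For each $r$ there is a constant $D(r)$ such that every distance-regular graph with $c_2=2$, $c_3=3$, $a_1=a_2=a_3=0$ and diameter at least $D(r)$ has $c_i=i$ and $a_i=0$ for all $i\leq r$.
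\end{theorem}

These results stop short of a classification. We do not compute the constants, and we do not treat completely regular codes that lie in no completely regular partition.

In Section \ref{prelim} we introduce the quotient graph, which has valency $k=m(q-1)$. In Section \ref{eigen} we use the Krein conditions to show that its eigenvalues other than $\pm k$ are smaller than $k$ by a power of $k$. In Section \ref{growth} we show that its intersection numbers grow doubly exponentially once they are at all large, so that almost all its eigenvalues are in fact not much larger than $\sqrt k$. (For an earlier use of the growth of intersection numbers, see \cite{kivva}.) We prove Theorem \ref{main} in Section \ref{proofmain} by playing the size of the eigenvalues against their divisibility, an idea which goes back to the nonexistence proofs for perfect codes \cite{tiet,zl}. In the final section we deduce Corollary \ref{cor:lin} and Theorem \ref{main2}, and discuss the hypothesis on $\delta$.

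\section{Definitions and Preliminaries}\label{prelim}

The \emph{Hamming graph} $H=H(m,q)$ has as vertices the words of length $m$ over an alphabet of size $q$, two words being adjacent if they differ in one entry. Its valency is $k=m(q-1)$ and its eigenvalues are $k-qw$ for $0\leq w\leq m$. Throughout, $q$ is a prime power. A \emph{code} is a set $C$ of at least two vertices, and its \emph{minimum distance} $\delta$ is the least distance between two of them. We write $C_i$ for the set of vertices at distance $i$ from $C$. The \emph{covering radius} $\rho$ is the largest $i$ with $C_i\neq\emptyset$.

\begin{definition}\label{def:cr}
A code $C$ is \emph{completely regular} if there are \emph{intersection numbers} $c_i,a_i,b_i$ such that each vertex of $C_i$ has $c_i$, $a_i$, $b_i$ neighbours in $C_{i-1}$, $C_i$, $C_{i+1}$ respectively. A \emph{completely regular partition} of $H$ is a partition into completely regular codes with the same intersection numbers such that, for any classes $X$ and $Y$, all vertices of $X$ have equally many neighbours in $Y$.
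\end{definition}

Let $C$ be completely regular. Moving towards a nearest codeword shows that $c_i\geq i$, with equality if and only if each vertex of $C_i$ has a unique nearest codeword. Put $s=\lfloor\delta/2\rfloor$. By the triangle inequality,
\begin{equation}\label{start}
c_i=i,\quad a_i=(q-2)i\quad (i<s),\qquad c_s\geq s,\quad a_s\geq(q-2)s.
\end{equation}
Considering the middle of a geodesic between two closest codewords, we see that $c_s>s$ if $\delta$ is even, while $c_s=s$ and $a_s>(q-2)s$ if $\delta$ is odd. In particular, the intersection numbers determine $\delta$.

\subsection{The quotient graph}
Suppose that $C$ is a class of a completely regular partition and $\delta\geq3$. The \emph{quotient graph} $\Gamma$ has the classes as vertices, two being adjacent if an edge of $H$ joins them. The natural map $\pi:H\to\Gamma$ is bijective on each neighbourhood, and we call the elements of a class its \emph{lifts}. By lifting paths, $d(\pi(u),y)$ is the distance from $u$ to the nearest lift of $y$. Hence $\Gamma$ is distance-regular with diameter $\rho$ and intersection numbers $c_i,a_i,b_i$, and
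\begin{equation}\label{iso}
d(\pi(u),\pi(v))\geq\min\{d(u,v),\ \delta-d(u,v)\}.
\end{equation}
The classes have equal size, so the number $N$ of vertices of $\Gamma$ divides $q^m$. The distinct eigenvalues $k=\theta_0>\dots>\theta_\rho$ of $\Gamma$ are eigenvalues of $H$, and so are integers.

We use the following standard facts \cite[Chs.~2 and 4]{bcn}. The $c_i$ are non-decreasing, the $b_i$ are non-increasing, and $c_i\leq b_{\rho-i}$. Two vertices at distance $i$ are joined by $c_1\cdots c_i$ geodesics, and the set $\Gamma_i(x)$ of vertices at distance $i$ from $x$ has size $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$. The number $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $h=d(x,y)$, and $k_hp^h_{ij}=k_ip^i_{hj}$. The $\theta_j$ are the eigenvalues of the symmetric tridiagonal matrix $J$ with
\[
J_{ii}=a_i\quad(0\leq i\leq\rho),\qquad J_{i-1,i}=\sqrt{b_{i-1}c_i}\quad(1\leq i\leq\rho).
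\]
The distance-$i$ matrix of $\Gamma$ is a rational polynomial $F_i$ in the adjacency matrix, of degree $i$ and leading coefficient $1/(c_1\cdots c_i)$. The polynomials $u_i(x)=F_i(kx)/k_i$ satisfy $u_0=1$, $u_1=x$ and
\begin{equation}\label{rec}
kx\,u_i=c_iu_{i-1}+a_iu_i+b_iu_{i+1}\qquad(1\leq i<\rho).
\end{equation}
We call the numbers $\theta_j/k$ the \emph{normalised eigenvalues}. Since the Krein parameters are non-negative, for each normalised eigenvalue $\lambda$ there is a probability measure $\mu$ on the normalised eigenvalues such that
\begin{equation}\label{krein}
\int u_i\,d\mu=u_i(\lambda)^2\qquad(0\leq i\leq\rho).
\end{equation}
Finally, $F_0+\dots+F_\rho$ vanishes at $\theta_1,\dots,\theta_\rho$ and takes the value $N$ at $k$, so
\begin{equation}\label{hoff}
\prod_{j=1}^{\rho}(k-\theta_j)=Nc_1\cdots c_\rho .
\end{equation}

Given a vertex $o$ of $\Gamma$, we name the symbols so that the zero word is a lift of $o$. For $r<\delta/2$, the map $\pi$ then identifies $\Gamma_r(o)$ with the words of weight $r$, and we may speak of the \emph{support} of a vertex of $\Gamma_r(o)$.

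\subsection{The first index with $c_i>i$}
The next lemma is an analogue for codes of the constructions of closed subgraphs in distance-regular graphs; see, for example, \cite{weng}.

\begin{lemma}\label{closure}
Let $C$ be completely regular with $c_i=i$ for all $i\leq h+1$, where $h<\rho$. Then there is a Hamming subgraph $Q$, obtained by fixing some of the entries, such that $C\cap Q$ has covering radius $h$ in $Q$, and is completely regular in $Q$ with the same $c_i$ and $a_i$ as $C$ for $i\leq h$. (Here we allow $|C\cap Q|=1$.)
\end{lemma}

\begin{proof}
Call $d(v,C)$ the level of $v$. The lower neighbours of a vertex $y$ of level at most $h+1$ are obtained by correcting one entry towards the unique nearest codeword. Hence:
\begin{itemize}
\item[$(*)$] two lower neighbours of $y$ differ from $y$ in different entries, and the fourth vertex of the square they span with $y$ is lower than both.
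\end{itemize}
For $v$ of level at most $h$, let $P(v)$ be the set of entries in which no change raises the level. By $(*)$, every change outside $P(v)$ raises it. If $v'$ is a neighbour of $v$ and is not higher than $v$, then $P(v')\subseteq P(v)$. Indeed, let $y,y'$ arise from $v,v'$ by the same change outside $P(v)$. If $v'$ is lower than $v$, then $y'$ is higher than $v'$ because it is adjacent to $y$. If $v'$ has the level of $v$, then $y'$ is not lower than $y$, by $(*)$.

Fix $x\in C_h$, put $P=P(x)$, and let $Q$ consist of the words that agree with $x$ outside $P$. Let $K$ be the set of vertices reached from $x$ by a walk inside $C_h$ followed by a strictly descending walk. Then $P(v)\subseteq P$ for $v\in K$, with equality if $v\in C_h$, and so $K\subseteq Q$.

We show, by downward induction on the level, that if $v\in K$ then each neighbour $v'$ of $v$ in $Q$ lies in $K$. This is clear if $v$ has level $h$, or if $v'$ is lower than $v$. Otherwise $v$ has a higher neighbour $y\in K$. If $v'$ is equal or adjacent to $y$, we apply the inductive hypothesis to $y$. If not, let $y'$ be the fourth vertex of the square on $y,v,v'$. By $(*)$, $y'$ is not lower than $y$, so we may apply the inductive hypothesis to $y$ and then to $y'$.

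Thus $K=Q$. So each vertex of $Q$ has level at most $h$, and all its neighbours that are not higher lie in $Q$. The lemma follows.
\end{proof}

We need two classical results, valid for packing radius $e\geq4$. A perfect code is equivalent to the binary repetition code of length $2e+1$ \cite{tiet,zl}. Also, there is no uniformly packed code, and hence no completely regular code with $\rho=e+1$, that has more than two codewords \cite{vantil} (see also \cite[Section 2.1]{survey}).

\begin{lemma}\label{lem:t}
Let $C$ be completely regular with $\rho\geq\delta\geq8$. Then there is a least $t$ with $c_t>t$. Either $\delta\in\{2t-1,2t\}$, or $q=2$ and $\delta=2t-3$. Moreover, $a_i\leq qt$ for $i\leq t-2$.
\end{lemma}

\begin{proof}
By \eqref{start} we may assume that $\delta=2s+1$ and $c_{s+1}=s+1$. Apply Lemma \ref{closure} with $h=s$. As $a_s>(q-2)s$, we obtain a code with at least two codewords, and it is perfect. Hence $q=2$ and $a_s=s+1$.

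Suppose that also $c_{s+2}=s+2$. With $h=s+1$ we obtain a completely regular binary code with minimum distance $2s+1$ and covering radius $s+1$, which must have just two codewords. It is not perfect, so these agree in some entry. A vertex at distance $s$ from one codeword and differing from it in that entry has distance at least $s+2$ from the other. This gives $a_s=0$, a contradiction. So $t=s+2$.
\end{proof}

\section{The eigenvalues of the quotient graph}\label{eigen}

From now until the end of Section \ref{proofmain} we fix $q$ and $\delta\geq8$ and suppose that Theorem \ref{main} fails. Thus we have a sequence of quotient graphs $\Gamma$ with $\rho\to\infty$, and $k\to\infty$ because $k\geq m\geq\rho$. We may assume that $t$ is constant. All asymptotic notation refers to this sequence, and all statements are made for sufficiently large $k$. Put $\eta=1/(\delta+1)$.

\begin{proposition}\label{gap}
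Every eigenvalue $\theta\neq\pm k$ of $\Gamma$ satisfies $|\theta|\leq k^{1-\eta}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a normalised eigenvalue and let $\mu$ be as in \eqref{krein}. By \eqref{rec} and \eqref{krein}, $\int xu_i\,d\mu$ is the second moment of a random variable that takes the values $u_{i-1}(\lambda)$, $u_i(\lambda)$, $u_{i+1}(\lambda)$ with probabilities $c_i/k$, $a_i/k$, $b_i/k$. Its mean is $\lambda u_i(\lambda)$. Writing $A_i=u_{i-1}(\lambda)-\lambda u_i(\lambda)$ and $B_i=(1-\lambda)u_i(\lambda)$, we obtain
\begin{equation}\label{var}
\int xu_i\,d\mu=\lambda^2u_i(\lambda)^2+\frac1k\Bigl(c_iA_i^2+a_iB_i^2+\frac{(c_iA_i+a_iB_i)^2}{b_i}\Bigr).
\end{equation}

Suppose first that $|\lambda|\leq1/2$. Write $\lambda=1-qw/k$, and let $\mu_0$ be the measure that \eqref{krein} assigns to $\lambda$ in the graph $H$. In $H$, the number $u_i(\lambda)$ is the average of a character of weight $i$ over the words of weight $w$. So $\mu_0$ is the distribution of $1-qd(y,y')/k$, for independent random words $y,y'$ of weight $w$. Now $d(y,y')=2w-I-I'$, where the size $I$ of the common support is hypergeometric and, given $I$, the number $I'$ of agreements on it is binomial. Hence the fourth central moment of $d(y,y')$ is $O(m^2)$.

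By \eqref{start}, $u_0,\dots,u_s$ are the same for $\Gamma$ and $H$, and for $i\leq s$ the coefficients of $u_i-x^i$ are $O(1/k)$. So $\mu$ and $\mu_0$ have mean $\lambda^2$ and the same moments up to order $s$. As $s\geq4$,
\[
\int(x-\lambda^2)^4\,d\mu=\int(x-\lambda^2)^4\,d\mu_0=O(k^{-2}).
\]
Both measures are supported in $[-1,1]$. Comparing leading coefficients therefore gives
\[
\int xu_s\,d(\mu-\mu_0)=(1+o(1))\int x^{s-3}(x-\lambda^2)^4\,d(\mu-\mu_0)=O(k^{-2}).
\]
On the other hand, \eqref{var} also holds in $H$, with $s$ and $(q-2)s$ in place of $c_s$ and $a_s$. One of the inequalities in \eqref{start} is strict, so
\[
\int xu_s\,d(\mu-\mu_0)\geq\frac{\min\{A_s^2,B_s^2\}}{k}-O(k^{-2})\geq\frac{\lambda^{2s}}{4k}-O(k^{-2}).
\]
Thus $\lambda^{2s}=O(1/k)$, and $|\lambda|\leq k^{-\eta}$.

It remains to exclude $1/2<|\lambda|<1$. Choose such a $\lambda$ with $|\lambda|$ least. Either $a_1=0$ or $\lambda\geq-1/2$, so \eqref{var} with $i=1$ shows that $\mu$ has variance $O((1-\lambda^2)^2/k)$. Hence some normalised eigenvalue $\lambda'$ satisfies $|\lambda'-\lambda^2|=o(1-\lambda^2)$. As $|\lambda|-\lambda^2\geq(1-\lambda^2)/3$, we have $1/5<\lambda'<|\lambda|$. The choice of $\lambda$ gives $\lambda'\leq1/2$, which contradicts the first part.
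\end{proof}

Let $L$ be the number of $i$ with $a_i+c_i\leq2k^{1-\eta}$, and let $L'$ be the number of $i$ with $a_i+b_i\leq2k^{1-\eta}$. By monotonicity, these indices form an initial and a final segment of $\{0,\dots,\rho\}$. The segments are disjoint, and we call them the \emph{first arm} and the \emph{second arm}.

\begin{corollary}\label{arms}
$L+L'\geq\rho-5$ and $L\geq\rho/2-6$.
\end{corollary}

\begin{proof}
At most two eigenvalues of $J^2$ exceed $k^{2-2\eta}$. Indices that are congruent modulo $3$ give a diagonal principal submatrix of $J^2$, so by interlacing at most six diagonal entries exceed $k^{2-2\eta}$. Since $(J^2)_{ii}\geq a_i^2+b_ic_i$, all but at most six indices lie in an arm. If $i<L'$ then $c_i\leq b_{\rho-i}\leq2k^{1-\eta}$, so $i$ is not in the second arm. Hence $2L'\leq\rho+1$, and the second inequality follows.
\end{proof}

\section{Growth of the intersection numbers}\label{growth}

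We treat both arms at once. Each has a length $\ell$, numbers $\gamma_h$ and $\alpha_h$, and a notion of \emph{height} of a vertex $v$ relative to a vertex $x$, as follows.
\[
\begin{array}{l|cccc}
 &\ell&\gamma_h&\alpha_h&\text{height of }v\\ \hline
\text{first arm}&L&c_h&a_h&d(v,x)\\
\text{second arm}&L'&b_{\rho-h}&a_{\rho-h}&\rho-d(v,x)
\end{array}
\]
A vertex of height $h$ has $\gamma_h$ neighbours of height $h-1$ and $\alpha_h$ of height $h$. The $\gamma_h$ are non-decreasing, they are positive for $h\geq1$, and
\begin{equation}\label{small}
\alpha_h+\gamma_h\leq2k^{1-\eta}\qquad(h<\ell).
\end{equation}
If $v$ has height $h\geq r$, let $D_r(v)$ be the set of vertices of height $h-r$ in $\Gamma_r(v)$. Counting geodesics gives $|D_r(v)|=\gamma_h\cdots\gamma_{h-r+1}/(c_1\cdots c_r)\leq\gamma_h^r$.

We write $X\preceq Y$ if $X\leq k^{o(1)}Y$, where the $o(1)$ does not depend on the height or the arm. An index is \emph{fixed} if it does not vary along the sequence. By Corollary \ref{arms}, each fixed index eventually lies in the first arm. Passing to a diagonal subsequence, we may assume that for each fixed $i\geq1$,
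\[
c_i=k^{\xi_i+o(1)}\quad\text{and}\quad 1+a_i=k^{\tau_i+o(1)}.
\]
Put $\xi=\sup\xi_i$, $\tau=\sup\tau_i$ and $\sigma=\max\{\tau,(1+\xi)/2\}$. Then $\xi,\tau\leq1-\eta$.

The number of walks of length $d$ that start at a given vertex of $\Gamma_l(x)$ and end in $\Gamma_l(x)$ is $(J^d)_{ll}$. This is at least $c_1\cdots c_d\,p^l_{dl}$. Hence, for fixed $l$ and $d$,
\begin{equation}\label{auto}
\frac{p^d_{ll}}{k_l}=\frac{p^l_{dl}}{k_d}\leq\frac{(J^d)_{ll}}{b_0\cdots b_{d-1}}\preceq k^{(\sigma-1)d}.
\end{equation}

\subsection{Two counting lemmas}
In what follows, $j\geq1$ is fixed and $o$ is a vertex of height $h$, where $h+j<\ell$. Call $y\in\Gamma_j(o)$ \emph{good} if it has height $h+j$. By \eqref{small}, there are at least $(k-2k^{1-\eta})^j$ strictly ascending walks of length $j$ from $o$, and each is a geodesic. So all but a proportion $O(k^{-\eta})$ of $\Gamma_j(o)$ is good.

\begin{lemma}\label{count}
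Let $Z$ be a non-empty set of vertices, some pairs of which are called \emph{close}. Suppose that for each good $y$ and each $z\in Z$ we are given a set $S(y,z)\subseteq\Gamma_l(z)$ of size $A$. Put $S(y)=\bigcup_zS(y,z)$, and suppose that
\begin{itemize}
\item[(i)] $|S(y)|\leq U$ for each good $y$;
\item[(ii)] each vertex lies in at most $B$ of the sets $S(y)$;
\item[(iii)] each $v\in S(y,z)$ lies in $S(y,z')$ for at most $E$ vertices $z'$ close to $z$.
\end{itemize}
Then
\[
\frac{|Z|A^2}{U}\leq AE+\frac{2B}{k_j}\,\max_{z\in Z}\sum_{z'\text{ not close to }z}p^{d(z,z')}_{ll}.
\]
\end{lemma}

\begin{proof}
Let $g\geq k_j/2$ be the number of good vertices, and count the quadruples $(y,z,z',v)$ with $v\in S(y,z)\cap S(y,z')$. By the Cauchy--Schwarz inequality there are at least $g(|Z|A)^2/U$. Close pairs contribute at most $g|Z|AE$ in total, and any other pair $(z,z')$ contributes at most $Bp^{d(z,z')}_{ll}$. Now divide by $g|Z|$.
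\end{proof}

\begin{lemma}\label{moment}
Given $o$ and $h$, choose $x$ uniformly among the vertices relative to which $o$ has height $h$, and independently choose $y$ uniformly in $\Gamma_j(o)$. Let $X=X(x,y)$ be the size of some set of vertices of height $h$ in $\Gamma_j(y)$, and let $M=\Ex X$. If $\Ex X^2\preceq M+M^2$, then $M\leq2\gamma_{h+j}^{\,j}$.
\end{lemma}

\begin{proof}
If $y$ is good then $X\leq|D_j(y)|\leq\gamma_{h+j}^{\,j}$. So if the conclusion fails, then $M\geq1$ and the event that $y$ is not good contributes at least $M/2$ to $\Ex X$. By the Cauchy--Schwarz inequality, this event has probability at least $M^2/(4\Ex X^2)\succeq1$. But its probability is $O(k^{-\eta})$.
\end{proof}

\subsection{The first intersection numbers}

\begin{lemma}\label{product}
Let $j\geq1$ be fixed and $1\leq h<\ell-j$.
\begin{itemize}
\item[(i)] If $a_{j+1}\geq2(a_j+c_j)$, then $\alpha_{h+j}+\gamma_{h+j}\succeq\min\{\gamma_ha_{j+1},\ a_{j+1}^2k^{1-2\sigma}\}$.
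\item[(ii)] If $c_{j+1}\geq2c_j$, then $\gamma_{h+j}\succeq\min\{\gamma_hc_{j+1},\ c_{j+1}^2k^{1+\eta-2\sigma}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{count} to $Z=D_1(o)$, calling two vertices close if they are equal or adjacent. Then $|Z|=\gamma_h$, we may take $E=q-1$, and vertices that are not close have distance $2$. If $y$ is good and $z\in Z$, then $d(y,z)=j+1$.

(i) Let $S(y,z)$ consist of $A=\lceil a_{j+1}/2\rceil$ neighbours $v$ of $y$ with $d(v,z)=d(v,o)=j+1$. These exist because only $a_j+c_j$ neighbours of $y$ are within distance $j$ of $o$. They have height at most $h+j$, so we may take $U=\alpha_{h+j}+\gamma_{h+j}$ and $B=c_{j+1}$. As $c_{j+1}k_{j+1}/k_j\leq k$, Lemma \ref{count} and \eqref{auto} give $\gamma_hA^2/U\preceq A+\gamma_hk^{2\sigma-1}$.

(ii) Let $S(y,z)$ consist of $A=c_{j+1}-c_j$ neighbours $v$ of $y$ with $d(v,z)=j$ and $d(v,o)\geq j$. They have height $h+j-1$, so we may take $U=\gamma_{h+j}$ and $B=a_j+c_{j+1}\leq4k^{1-\eta}$. We obtain $\gamma_hA^2/U\preceq A+\gamma_hk^{2\sigma-1-\eta}$.
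\end{proof}

\begin{proposition}\label{xi}
$\xi=0$.
\end{proposition}

\begin{proof}
Suppose that $\xi>0$. Let $\varepsilon>0$ be small, fix $h$ with $\xi_h>\xi-\varepsilon$, and work in the first arm.

If $\sigma=\tau$, then $\tau>\xi$. Let $j+1$ be the least index with $\tau_{j+1}>\tau-\varepsilon$. Then Lemma \ref{product}(i) applies and gives $\tau\geq\min\{\xi+\tau,1\}-2\varepsilon$. If instead $\sigma=(1+\xi)/2$, let $j+1$ be the least index with $\xi_{j+1}>\xi-\varepsilon$. Then Lemma \ref{product}(ii) applies and gives $\xi\geq\min\{2\xi,\xi+\eta\}-2\varepsilon$. Both conclusions are false for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{flat}
$\tau\leq1/2$, and in both arms $\alpha_h\preceq k^{1/2}\gamma_{h+t}^{\,t}$ for $h<\ell-t$.
\end{proposition}

\begin{proof}
First let $j$ be a fixed index with $\tau_j\geq1/2$. In Lemma \ref{moment}, let $X$ count the neighbours of $o$ that have height $h$ and lie in $\Gamma_j(y)$. Then $M=\alpha_ha_j/k$. Since $\xi=0$ we have $(J^2)_{jj}\preceq a_j^2$, so the first inequality in \eqref{auto} gives
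\[
\Ex X^2\leq(q-1)M+\alpha_h^2\,p^2_{jj}/k_j\preceq M+M^2 .
\]
Hence $\alpha_ha_j\leq2k\gamma_{h+j}^{\,j}$. Taking $h=j$ in the first arm shows that $\tau_j=1/2$, so $\tau\leq1/2$. If $\tau_{t-1}=1/2$, then taking $j=t-1$ also proves the second assertion.

We now know that $\sigma=1/2$. So, for fixed $l$ and $d$,
\begin{equation}\label{auto2}
k_l\succeq k^l\quad\text{and}\quad p^d_{ll}\preceq k^{l-d/2}.
\end{equation}

Suppose that $\tau_{t-1}<1/2$, and put $j=t-1$. For $y\in\Gamma_j(o)$, let $W(y)$ be the set of $z\in\Gamma_2(o)\cap\Gamma_j(y)$ such that both common neighbours of $o$ and $z$ lie in $\Gamma_t(y)$. There are $b_j(c_t-1)\geq tk-o(k)$ paths $o,w,z$ with $w\in\Gamma_t(y)$, $z\in\Gamma_j(y)$ and $z\neq o$. At most $a_ja_1=o(k)$ of them have $z$ adjacent to $o$. For the others, $o$ and $z$ have one further common neighbour. It lies in $\Gamma_{j-1}(y)$ for at most $c_jk=(t-1)k$ paths, and in $\Gamma_j(y)$ for at most $a_j^2=o(k)$ paths. Therefore $|W(y)|\geq k/4$.

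Let $\zeta$ be the number of vertices of height $h$ in $\Gamma_2(o)$. It does not depend on $x$, and counting walks of length $2$ at height $h$ gives $\alpha_h^2\leq qk+2\zeta$. In Lemma \ref{moment}, let $X$ count the vertices of height $h$ in $W(y)$. By distance-regularity, each vertex of $\Gamma_2(o)$ has height $h$ with probability $\zeta/k_2$, so $M\geq\zeta/(2k)$.

Let $z\in W(y)$. If $z'\in W(y)$ and the supports of $z$ and $z'$ meet, then $z'$ is adjacent to a vertex of $\Gamma_1(o)\cap\Gamma_t(y)$ whose support lies in that of $z$. So there are at most $2(q-1)c_t$ such $z'$. If the supports are disjoint, then $d(z,z')=4$ by \eqref{iso}. Hence, by \eqref{auto2},
\[
\Ex X^2\leq2(q-1)c_tM+\zeta^2p^4_{jj}/k_j\preceq M+M^2 .
\]
Lemma \ref{moment} gives $\zeta\leq4k\gamma_{h+j}^{\,j}$, and the result follows.
\end{proof}

\subsection{Growth along the arms}

\begin{proposition}\label{double}
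In both arms, for $1\leq i<\ell-t$,
\begin{itemize}
\item[(i)] $\gamma_{i+t}\succeq\min\{\gamma_i^2k^{-\tau_{t-1}},\ k\}$;
\item[(ii)] $\gamma_{i+t}^2\succeq\min\{\gamma_i^3,\ \gamma_ik^{1/2},\ k\}$, provided that $\delta\geq9$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r=1$ in (i) and $r=2$ in (ii). Put $h=i+r$, $j=t-r-1$ and $l=t-r$. We apply Lemma \ref{count} to $Z=D_{r+1}(o)$ with $A=1$.

Let $y$ be good and $z\in Z$, so that $d(y,z)=t$. Let $\tilde y$ and $\tilde z$ be their lifts of weights $j$ and $r+1$. Since $c_t>t$, the vertex $z$ has a second lift $z^*$ at distance $t$ from $\tilde y$. We claim that
\begin{equation}\label{far}
d(\tilde z,z^*)\geq2t-1 .
\end{equation}
This is clear if $\delta\geq2t-1$. Otherwise $q=2$, by Lemma \ref{lem:t}. As $c_{t-1}=t-1$, no neighbour of $\tilde y$ is at distance $t-1$ from both lifts, so in this case $d(\tilde z,z^*)=2t$.

Choose $\tilde v$ at distance $r$ from $\tilde y$ on a geodesic to $z^*$, and put $v=\pi(\tilde v)$ and $S(y,z)=\{v\}$. Then $d(v,z)=l$ and $v\in D_r(y)$, so we may take $U=\gamma_{i+t}^{\,r}$. The vertex $v$ has two further properties.

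(a) \emph{$d(o,v)\geq t-2$.} Otherwise some lift of $o$ is within distance $t-3$ of $\tilde v$. It has weight at most $2t-4<\delta$, so it is the zero word. Then $d(\tilde z,z^*)\leq(r+1)+(t-3)+l=2t-2$, contrary to \eqref{far}.

(b) \emph{If $w\in\Gamma_r(o)$ is adjacent to $z$, then $d(v,w)\geq l$.} Otherwise some lift of $w$ is within distance $l-1$ of $\tilde v$, and hence within distance $t-1$ of $\tilde y$. Now $d(y,w)=t-1$ and $c_{t-1}=t-1$, so there is only one such lift. It is the lift of weight $r$, which is adjacent to $\tilde z$ by \eqref{iso}. Then $d(\tilde z,z^*)\leq2l\leq2t-2$, again contrary to \eqref{far}.

By (a), $v$ has distance $t-1$ or $t-2$ from $o$. So in a walk of length $r$ from $v$ to $\Gamma_j(o)$, every step moves towards $o$, except possibly for one step inside some $\Gamma_n(o)$ with $n\leq t-2$. By Lemma \ref{lem:t}, we may take $B=O(1)$.

Call $z,z'\in Z$ close if their supports share at least $r$ entries. Then $z'$ is adjacent to one of the $(r+1)(q-1)^r$ vertices $w\in\Gamma_r(o)$ whose support lies in that of $z$. If $S(y,z')=\{v\}$, then (b), applied to $z'$, shows that $d(v,w)\in\{l,l+1\}$. So each $w$ allows at most $a_l+c_{l+1}$ choices of $z'$, and we may take $E\preceq1+a_l$.

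(i) If $z,z'$ are not close then $d(z,z')=4$, by \eqref{iso}. Lemma \ref{count} and \eqref{auto2} give
\[
|Z|/\gamma_{i+t}\preceq k^{\tau_{t-1}}+|Z|/k ,
\]
and $|Z|\geq\gamma_i^2/2$.

(ii) Here $E\preceq1$, by Lemma \ref{lem:t}. If $z,z'$ are not close then, by \eqref{iso}, $d(z,z')\geq3$, with equality only if their supports are disjoint. In that case, choose $w\in D_2(o)$ adjacent to $z'$. Then $d(z,w)=4$ by \eqref{iso}, and $z'$ is one of the $c_4=4$ neighbours of $w$ in $\Gamma_3(z)$. So at most $4|D_2(o)|=12|Z|/\gamma_i$ vertices $z'$ are not close to $z$ and have distance $3$ from it. Lemma \ref{count} and \eqref{auto2} give
\[
\frac{|Z|}{\gamma_{i+t}^2}\preceq1+\frac{|Z|}{\gamma_ik^{1/2}}+\frac{|Z|}{k},
\]
and $|Z|\geq\gamma_i^3/6$.
\end{proof}

\begin{corollary}\label{tiny}
For each $\varepsilon>0$ there is a constant $K$ such that, in both arms, $\gamma_h\leq k^{\varepsilon}$ and $\alpha_h\leq k^{1/2+\varepsilon}$ for all $h<\ell-K$.
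\end{corollary}

\begin{proof}
By Proposition \ref{flat}, it suffices to prove the assertion about $\gamma_h$ for every $\varepsilon$. Suppose that $\gamma_h>k^\varepsilon$. We show that moving a bounded distance further along the arm would contradict \eqref{small}. Only boundedly many estimates are combined, so the errors in the exponents remain $o(1)$.

Choose $0<\varepsilon'<\eta$, with $\varepsilon'<1/2-\tau_{t-1}$ if $\tau_{t-1}<1/2$. We first reach an index with $\gamma_i\geq k^{1/2-\varepsilon'}$. If $\delta\geq9$ this follows from Proposition \ref{double}(ii), since the iterates of $\varepsilon$ under $x\mapsto\min\{3x/2,\,x/2+1/4,\,1/2\}$ tend to $1/2$. If $\delta=8$ then $\tau_{t-1}=0$, and it follows from Proposition \ref{double}(i).

If $\tau_{t-1}<1/2$, the iterates of $1/2-\varepsilon'$ under $x\mapsto\min\{2x-\tau_{t-1},1\}$ reach $1$. So Proposition \ref{double}(i) leads to an index with $\gamma_n\succeq k$. If $\tau_{t-1}=1/2$, then Lemma \ref{product}(i) applies with $j=t-2$, and gives $\alpha_{i+j}+\gamma_{i+j}\succeq k^{1-\varepsilon'}$. Both conclusions contradict \eqref{small}.
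\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We estimate $\Delta=\prod_{i<j}(\theta_i-\theta_j)$ from above and from below. Logarithms are taken to base $k$. For a non-zero integer $n$, let $\omega(n)$ be the logarithm of the largest power of $p$ dividing $n$, where $p$ is the prime dividing $q$. Fix a small $\varepsilon>0$. Below, the constants in $O(\varepsilon)$ are absolute, while those in $O_\varepsilon(\cdot)$ may depend on $\varepsilon$, $q$ and $\delta$.

\medskip
\noindent\underline{\textbf{The upper bound.}} By Corollaries \ref{arms} and \ref{tiny}, all but $O_\varepsilon(1)$ entries of $J$ are at most $k^{1/2+\varepsilon}$. So $J$ is the sum of a symmetric matrix of norm at most $3k^{1/2+\varepsilon}$ and one of rank $O_\varepsilon(1)$. Hence all but $O_\varepsilon(1)$ of the $\theta_j$ satisfy $|\theta_j|\leq3k^{1/2+\varepsilon}$; call these \emph{small}. Put $\beta=1/2+2\varepsilon$. Two small eigenvalues differ by at most $k^\beta$, and any two differ by at most $2k$. Therefore
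\begin{equation}\label{upper}
\log\Delta\leq\rho^2/4+\varepsilon\rho^2+O_\varepsilon(\rho).
\end{equation}

\medskip
\noindent\underline{\textbf{The power of $p$ in $\Delta$.}} Put $\omega_j=\omega(k-\theta_j)$ for $j\geq1$, and $\kappa=\omega(c_1\cdots c_\rho)$, so that $0\leq\kappa\leq\rho$. Since $N$ is a power of $p$, \eqref{hoff} gives $\sum_j\omega_j=\log N+\kappa$. For $1\leq i<L-K$ we have $b_{i-1}/c_i\geq k^{1-2\varepsilon}$, so
\[
\log N\geq\log k_{L-K-1}\geq(1-2\varepsilon)L-O_\varepsilon(1).
\]
Now $\omega(\theta_i-\theta_j)\geq\min\{\omega_i,\omega_j\}$. In particular, at most one small eigenvalue has $\omega_j>\beta$. So the set $I=\{j\geq1:\omega_j\leq\beta\}$ omits only $O_\varepsilon(1)$ indices, each with $\omega_j\leq2$. Thus
\[
T=\sum_{j\in I}\omega_j\geq(1-2\varepsilon)L+\kappa-O_\varepsilon(1).
\]
For $i,j\in I$ we have $\min\{\omega_i,\omega_j\}\geq\omega_i\omega_j/\beta$. Summing over the pairs in $I$ gives
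\begin{equation}\label{ppart}
\omega(\Delta)\geq\frac{T^2-\beta^2\rho}{2\beta}\geq(L+\kappa)^2-O(\varepsilon)\rho^2-O_\varepsilon(\rho).
\end{equation}

\medskip
\noindent\underline{\textbf{The other primes.}} Each $F_i(\theta_j)$ is a rational eigenvalue of an integer matrix, and so is an integer. By Vandermonde's formula, the matrix $(F_i(\theta_j))_{0\leq i,j\leq\rho}$ has determinant $\pm\Delta/G$, where
\[
G=\prod_{i=1}^{\rho}c_i^{\,\rho+1-i}.
\]
Hence $G$ divides $\Delta$. On the second arm $c_i\geq k/2$, so $\log G\geq(1-\varepsilon)L'^2/2$. Also $\omega(G)\leq\rho\kappa$. Comparing the parts of $\Delta$ and $G$ coprime to $p$, we find that
\begin{equation}\label{rest}
\log\Delta-\omega(\Delta)\geq\log G-\omega(G)\geq(1-\varepsilon)L'^2/2-\rho\kappa .
\end{equation}

\medskip
By Corollary \ref{arms},
\[
(L+\kappa)^2-\rho\kappa\geq L^2-12\rho\qquad\text{and}\qquad L^2+\frac{L'^2}{2}\geq\frac{(L+L')^2}{3}\geq\frac{(\rho-5)^2}{3}.
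\]
Adding \eqref{ppart} and \eqref{rest} therefore gives
\[
\log\Delta\geq\rho^2/3-O(\varepsilon)\rho^2-O_\varepsilon(\rho).
\]
If $\varepsilon$ is small enough, this contradicts \eqref{upper} as $\rho\to\infty$. Theorem \ref{main} is proved.\qed

\section{$\Z_4$-linear codes and quotients of hypercubes}

A code is \emph{additive} if it is a subgroup of $V^m$, where the alphabet $V$ is an abelian group. A binary code is \emph{$\Z_4$-linear} if it is the image of a subgroup of $\Z_4^{m/2}$ under the Gray map, which is an isometry from the Lee metric to the Hamming metric \cite{hammons}. The Nordstrom-Robinson code is an example.

\begin{proof}[Proof of Corollary \ref{cor:lin}]
In each case the vertices of $H$ form an abelian group whose translations are automorphisms of $H$, and $C$ is a subgroup. The cosets of $C$ are images of $C$ under automorphisms, so they are completely regular with the same intersection numbers. They are also the orbits of the group of translations by $C$, so they form a completely regular partition. Now apply Theorem \ref{main}.
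\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Gamma$ be such a graph, of valency $k$. As $c_2=2$, $c_3=3$ and $a_1=a_2=0$, there is a surjective map $H(k,2)\to\Gamma$ that is bijective on each neighbourhood; see \cite[Section 4.3B]{bcn} or \cite[Section 3]{bdfp}. If it is injective, then $\Gamma$ is a hypercube. Otherwise, by lifting paths, its fibres form a completely regular partition with quotient $\Gamma$. By \eqref{start} and the remark following it, the fibres have minimum distance $\delta\geq8$, and if $(c_i,a_i)\neq(i,0)$ for some $i\leq r$ then $\delta\leq2r+1$. So it suffices to take $D(r)$ larger than $r$ and than each $R(2,\delta)$ with $8\leq\delta\leq2r+1$.
\end{proof}

The hypothesis $\delta\geq8$ is used in two essential ways. It supplies the fourth moment in Proposition \ref{gap}, and it ensures that words of weight $2$ with disjoint supports remain at distance $4$ in the quotient. The Hermitian forms graphs show that both conclusions can fail for $\delta=5$: they have the eigenvalue $-(k+1)/2$, and their numbers $c_i=2^{i-1}(2^i-(-1)^i)/3$ grow only exponentially. We do not know whether Theorem \ref{main} holds for $\delta=6$ or $7$.

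\end{document}
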